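\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\F{\mathbb{F}}
\DeclareMathOperator{\ord}{ord}

\title{Triangular matrices and good tree codes:\\
a short proof of Pudl\'ak's reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Pudl\'ak's theorem that
triangular totally nonsingular matrices correspond to MDS tree codes
and, over fields of polynomial size, yield asymptotically good binary
tree codes. The binary code is built with one auxiliary polynomial and
no block code.
\end{abstract}

\section{Introduction}

A tree code encodes a word symbol by symbol so that two code words,
once they have diverged, stay far apart. Schulman
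\cite{schulman93,schulman} defined these codes in order to protect
interactive protocols against noise, and showed that the rate and the
relative distance can both be bounded away from zero.
Pudl\'ak~\cite{pudlak} connected their construction with linear
algebra. His main result is that a triangular totally nonsingular
matrix over a field of polynomial size can be turned, in polynomial
time, into a good tree code over a fixed alphabet. The result has two
parts. The first says that these matrices are exactly the ones that
define MDS tree codes of rate $1/2$ \cite[Theorem~5.3]{pudlak}. The
second passes from the large field to bits
\cite[Proposition~3.1]{pudlak}. We prove both parts from the
definitions.

Short arguments for the first part are already known.
Gluesing-Luerssen, Rosenthal and Smarandache \cite[Theorem~3.5]{grs}
had proved the equivalence for Toeplitz matrices, and Bhandari and
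Harsha \cite[Theorem~2.4]{bh} gave a direct proof of one implication
for all matrices. Our proof of the full equivalence takes one
paragraph for each direction and needs no normal forms or full-size
minors. It condenses the arguments of \cite{grs,pudlak,bh}, and we
claim no new idea for it.

The new simplification is in the second part. The proof
in~\cite{pudlak} runs two encoders side by side. One applies a good
block code to each symbol of the large code. It has to wait until the
symbol is complete, so it protects only long intervals. The other, a
short tree code, protects the short intervals, and the distance is
estimated separately in the two ranges. Local tree codes are combined
with block codes in the same way in \cite{braverman,chs,bh}. This is
also the case in the recent papers of Dittmer and Ostrovsky~\cite{do}
and Wang~\cite{wang}, which construct good tree codes unconditionally
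by considerably longer arguments. (We do not use their results.)

We remove the block code, the waiting, and the distinction between
short and long intervals. If the diagonal of the matrix is deleted,
each check symbol is known before the corresponding input block
begins. The bits of a large symbol can therefore be fed to a short
convolutional code as they arrive, and the output of this code can be
allowed to run on through the next block. A single count then gives
the distance on all intervals. The same construction works over every
finite field, and it is linear in characteristic~$2$. Overlapping
copies of a short code were used before in
\cite{braverman,chs},\footnote{A comment in the \LaTeX\ source of the
arXiv version of \cite{pudlak} also suggests applying the short code
to overlapping pairs of symbols. The suggestion is not worked out
there.} and check symbols that depend only on earlier blocks occur
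in~\cite{do}, where they are still sent with a delay through a block
code.

The paper is organized as follows. Section~2 contains the definitions
and the auxiliary polynomial. In Section~3 we characterize MDS tree
codes, and in Section~4 we construct the binary code.

\section{Definitions and an auxiliary polynomial}

Let $F$ be a finite field. A mapping $c:F^n\to(F^d)^n$ is a \emph{tree
code} of rate $1/d$ if, for every $i$, the first $i$ input symbols and
the first $i$ output symbols determine each other. It is \emph{linear}
if it is linear over $F$.

Take two distinct code words and an interval of $L$ positions that
starts at their first difference. Consider the fraction of the $L$
symbols in this interval on which the words differ. Its minimum, over
all such words and intervals, is the \emph{minimum relative distance}
$\delta(c)$. Using the fraction of the $dL$ coordinates over $F$
instead, we obtain $\tilde\delta(c)$. For a linear code, one of the
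two words may be taken to be zero. The number of nonzero coordinates
over $F$ is called the \emph{weight}.

\begin{definition}[\cite{pudlak}]
A linear tree code $c:F^n\to(F^2)^n$ is \emph{MDS} if
$\tilde\delta(c)=\frac{n+1}{2n}$.
\end{definition}

We write $T[i_1,\dots,i_s\,|\,j_1,\dots,j_s]$ for the submatrix of $T$
with rows $i_1<\dots<i_s$ and columns $j_1<\dots<j_s$, and call it
\emph{admissible} if $j_r\le i_r$ for all $r$.

\begin{definition}[\cite{pudlak}]
A lower triangular $n\times n$ matrix is \emph{triangular totally
nonsingular} if all its admissible submatrices are nonsingular.
\end{definition}

Let $K=\F_{256}$. This field contains $\F_4$; fix a basis $1,\omega$
of $\F_4$ over $\F_2$. For a nonzero polynomial $u$, let $\ord(u)$ be
the least exponent occurring in $u$. The following lemma is the
familiar random convolutional code of~\cite{schulman}; see also the
second proof of \cite[Theorem~2.1]{pudlak} and \cite[Lemma~2]{do}.

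\begin{lemma}\label{l-g}
For every $\ell\ge1$ one can find, in time $2^{O(\ell)}$, a polynomial
$g\in K[z]$ of degree less than $\ell$ with the following property. If
$0\ne u\in\F_4[z]$, $p=\ord(u)$ and $1\le h\le\ell$, then $gu$ has
more than $h/2$ nonzero terms with exponents in $[p,p+h)$.
\end{lemma}

\begin{proof}
It suffices to consider $p=0$ and $\deg u<h$. Choose $g$ uniformly at
random. Since $u$ is invertible modulo $z^h$, the first $h$
coefficients of $gu$ are uniformly distributed in $K^h$. At least half
of them vanish with probability at most $2^h\cdot256^{-h/2}=8^{-h}$.
There are at most $4^h$ polynomials $u$, so $g$ fails with probability
at most $\sum_{h=1}^{\ell}2^{-h}<1$. Testing every $g$ against every
$h$ and $u$ takes time $2^{O(\ell)}$.
\end{proof}

\section{MDS tree codes and triangular matrices}

Let $T=(t_{ij})$ be a lower triangular $n\times n$ matrix over $F$.
The parity-check matrix obtained by interleaving the columns of $T$
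with those of the identity matrix expresses the equation $Tx+y=0$. Its
code words are therefore
\[
c_T(x)=\bigl((x_1,-(Tx)_1),\dots,(x_n,-(Tx)_n)\bigr),\qquad x\in F^n.
\]
The mapping $c_T$ is a linear tree code. Any other linear tree code
with this parity-check matrix has the same code words, hence the same
distance.

\begin{theorem}[Pudl\'ak]\label{t-mds}
The code $c_T$ is MDS if and only if $T$ is triangular totally
nonsingular.
\end{theorem}

\begin{proof}
The word $c_T(1,0,\dots,0)$ has weight at most $n+1$, so
$\tilde\delta(c_T)\le\frac{n+1}{2n}$. Also
$\frac12<\frac{n+1}{2n}\le\frac{L+1}{2L}$ for $1\le L\le n$. Thus
$c_T$ is MDS exactly when each nonzero code word has weight greater
than $L$ on each interval of length $L$ starting at its first nonzero
symbol.

For $x\ne0$ with first nonzero entry $x_a$, and for $a\le b\le n$, put
\[
J_b=\{j\in[a,b]:x_j\ne0\},\qquad I_b=\{i\in[a,b]:(Tx)_i=0\}.
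\]
The weight of $c_T(x)$ on $[a,b]$ is $(b-a+1)+|J_b|-|I_b|$. So $c_T$
fails to be MDS exactly when
\begin{equation}\label{e-bad}
|I_b|\ge|J_b|
\end{equation}
for some $x\neq0$ and some $b$.

Suppose that an admissible $T[i_1,\dots,i_s\,|\,j_1,\dots,j_s]$ is
singular. Place a nonzero vector from its kernel on the positions
$j_1,\dots,j_s$ and complete it by zeros to $x\in F^n$. Then $a=j_r$
for some $r$, and $J_n\subseteq\{j_r,\dots,j_s\}$. Since $i_r\ge j_r$,
we also have $I_n\supseteq\{i_r,\dots,i_s\}$. This gives
\eqref{e-bad} with $b=n$.

Conversely, suppose that \eqref{e-bad} holds for $x$, and take the
least such $b$. Let $J_b=\{j_1<\dots<j_s\}$ and let $i_1<\dots<i_s$ be
the first $s$ elements of $I_b$. If $i_r<j_r$, then
$|I_{i_r}|=r>|J_{i_r}|$ and $i_r<b$, contrary to the choice of $b$.
Hence $T[i_1,\dots,i_s\,|\,j_1,\dots,j_s]$ is admissible. The rows
$i_1,\dots,i_s$ of $T$ vanish beyond column $b$, so this submatrix
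maps the nonzero vector $(x_{j_1},\dots,x_{j_s})$ to
$((Tx)_{i_1},\dots,(Tx)_{i_s})=0$. It is therefore singular.
\end{proof}

\noindent{\it Remark.}
Every MDS linear tree code has the code words of some $c_T$. Indeed,
it maps $u$ to $Au$ interleaved with $Bu$, where $A$ and $B$ are lower
triangular. Intervals of length one show that $A$ has no zero on its
diagonal, and we can take $T=-BA^{-1}$.

\section{From a triangular matrix to a binary code}

We now complete the reduction. When $q$ is polynomial in $n$, the next
theorem gives an asymptotically good binary tree code in polynomial
time.

\begin{theorem}\label{t-binary}
Let $T$ be an $n\times n$ triangular totally nonsingular matrix over a
field $F$ with $q$ elements. Put $\ell=\lfloor\log_2q\rfloor$ and
$N=\ell(n+1)$. There is a tree code $c:\F_2^N\to(\F_2^{16})^N$ with
\[
\delta(c)>\tfrac18\qquad\mbox{and}\qquad\tilde\delta(c)>\tfrac1{64}
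\]
that can be computed, given $T$, in time polynomial in $n$ and $q$. If
$q$ is a power of $2$, then $c$ is linear, so its generator matrix can
also be computed in such time.
\end{theorem}

\begin{proof}
{\it The construction.}
Let $g$ be the polynomial of Lemma~\ref{l-g}, and let $P_m$ be the
space of polynomials in $\F_2[z]$ of degree less than $m$. Since
$2^\ell\le q<2^{\ell+1}$, we can fix one-to-one mappings
$\alpha:P_\ell\to F$ and $\beta:F\to P_{\ell+1}$. If $q=2^\ell$, we
choose them linear over $\F_2$.

Number the $N$ positions starting from $\ell$, so that they form the
\emph{blocks} $[k\ell,(k+1)\ell)$, $k=1,\dots,n+1$. Read the input
bits of block $k$ as a polynomial $u_k\in P_\ell$, constant term
first, and put
\[
x_k=\alpha(u_k),\qquad
s_k=\sum_{j<k}t_{kj}x_j,\qquad
w_k=z^{k\ell}\bigl(u_k+\omega\beta(s_k)\bigr)\in\F_4[z],
\]
with the conventions $s_{n+1}=0$ and $w_0=0$. \emph{At position $i$ of
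block $k$, output the coefficients of $z^i$ in $gw_{k-1}$ and $gw_k$.}
Written in a basis of $K$ over $\F_2$, this pair has $16$ bits.

The claims about time and linearity are clear. Since $s_k$ depends
only on earlier blocks, the coefficient of $z^i$ in any $w_k$, and
hence in $gw_k$, depends only on the input up to position~$i$. So the
same is true of the output at position $i$. We need two more
properties.
\begin{enumerate}
\item[(a)] The exponents in $w_k$ lie in $[k\ell,(k+1)\ell]$, so those
in $gw_k$ lie in $[k\ell,(k+2)\ell)$. Thus the two products used at
position $i$ are the only ones that can contain $z^i$.
\item[(b)] For $1\le k\le n$, the polynomial $w_k$ determines $x_k$
and $s_k$. Hence it determines the $k$th symbol
$(x_k,-s_k-t_{kk}x_k)$ of $c_T(x)$, where $x=(x_1,\dots,x_n)$.
\end{enumerate}

{\it The distance.}
Take two inputs that first differ at position $p$, in block $a$, and
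an interval of positions $[p,p+L)$. Mark the objects belonging to the
second input by primes, and put $v_k=w_k-w'_k$. Let $D$ be the number
of coordinates over $K$ in which the two outputs differ on the
interval. By (a), $D$ is the total number of nonzero terms with
exponents in $[p,p+L)$ in the polynomials $gv_1,\dots,gv_{n+1}$. We
will show that $D>L/4$.

We have $v_k=0$ for $k<a$, and $\ord(v_a)=p$ because $s_a=s'_a$. Let
$a=k_0<k_1<\cdots$ be the indices with $v_k\ne0$, and put
$p_r=\ord(v_{k_r})$. Cut the interval into consecutive pieces
\[
[\,p+2r\ell,\ p+2r\ell+L_r),\qquad r=0,1,\dots,
\]
where $1\le L_r\le2\ell$ and $\sum_rL_r=L$. We claim that, for every
piece, $k_r$ exists and
\begin{equation}\label{e-start}
p\le p_r\le p+2r\ell.
\end{equation}
This is clear for $r=0$, so let $r\ge1$. The piece starts in block
$a+2r$, whence $a+2r-1\le n$. By Theorem~\ref{t-mds}, $c_T(x)$ and
$c_T(x')$ differ in more than half of the $2r$ symbols with indices
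$a,\dots,a+2r-1$. By (b), at least $r+1$ of these indices have
$v_k\ne0$. Thus $a<k_r\le a+2r-1$, and (a) gives
\[
p<k_r\ell\le p_r\le(k_r+1)\ell\le(a+2r)\ell\le p+2r\ell,
\]
which proves the claim.

By \eqref{e-start}, the interval $[p_r,p_r+\lceil L_r/2\rceil)$ is
contained in $[p,p+L)$. Its length is at most $\ell$, so by
Lemma~\ref{l-g} the polynomial $gv_{k_r}$ has more than $L_r/4$
nonzero terms with exponents in it. The indices $k_r$ are distinct,
hence
\[
D>\sum_rL_r/4=L/4.
\]
The two outputs therefore differ in more than $L/8$ of the $L$
symbols, and in more than $L/4$ of the $16L$ bits. The case $L=1$
shows that output prefixes determine input prefixes, so $c$ is a tree
code.
\end{proof}

\noindent{\it Remark.}
Proposition~3.1 of \cite{pudlak} starts from an arbitrary linear tree
code $f:F^n\to(F^d)^n$ with constant $d$ and constant distance, say
$\delta(f)>1/m$ for an integer $m$. The proof above covers this case
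with other constants. Let $s_k\in F^d$ be the $k$th symbol of
$f(x_1,\dots,x_{k-1},0,\dots,0)$. By linearity, $x_k$ and $s_k$
determine the $k$th symbol of $f(x)$. Put $Q=2^{d+1}$, take a basis
$1,\omega_1,\dots,\omega_d$ of $\F_Q$ over $\F_2$, and define
\[
w_k=z^{k\ell}\Bigl(u_k+\sum_{e=1}^d\omega_e\beta(s_{k,e})\Bigr).
\]
Lemma~\ref{l-g} holds for $\F_Q\subset\F_{Q^4}$ in place of
$\F_4\subset\F_{256}$, because $Q^h2^hQ^{-2h}\le2^{-h}$. With pieces of
length $m\ell$ we get $k_r\le a+mr-1$ for $r\ge1$, hence
$p\le p_r\le p+mr\ell$. The lemma with $h=\lceil L_r/m\rceil$ then
gives $D>L/(2m)$. The resulting binary code has length $\ell(n+1)$,
rate $1/(8d+8)$ and minimum relative distance greater than $1/(4m)$.
It is again linear when $q$ is a power of $2$.

\end{document}
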